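\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{lemA}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The local $p$-curvature problem]{Monodromy and the Local $p$-Curvature Problem for Planar Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

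\begin{document}

\begin{abstract}
The local form of the non-linear $p$-curvature conjecture asks whether a singular germ of planar vector field has a formal first integral when almost all its reductions to positive characteristic have one. We show that it need not, and we determine exactly for which non-dicritical singularities it must. The separatrices of such a germ, counted with suitable multiplicities, define a function $f$. A first integral is forced if and only if the Milnor monodromy of $f$ has finite order. The proof solves the Risch equations coming from the variational equations along the exceptional divisor, and compares the solutions at its corners. We give explicit convergent counterexamples with integer coefficients, built from Eisenstein series. We also answer in the negative a question of Leshchiner and Lunts on the denominators of first integrals.
\end{abstract}

\maketitle

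\section{Introduction}

The Grothendieck--Katz conjecture predicts that the algebraicity of the solutions of a linear differential equation can be read from its reductions modulo primes. Ekedahl, Shepherd-Barron and Taylor~\cite{ESBT} extended it to foliations: an algebraic foliation closed under $p$-th powers for almost all $p$ should have algebraic leaves. This is open even on surfaces (see~\cite{Bo,Li1,Li2} for known cases). This paper deals with the local form of the question, at a singular point of a planar vector field.

Let $R$ be a finitely generated subring of $\C$, and let
\begin{equation}\label{field}
X=P\frac{\partial}{\partial x}+Q\frac{\partial}{\partial y},\qquad P,Q\in R[[x,y]],
\end{equation}
where $P$ and $Q$ vanish at the origin and are coprime in $\C[[x,y]]$. For a maximal ideal $\m$ of $R$ we write $X_\m$ for the reduction of $X$, and $p$ for the characteristic of $R/\m$. A property holds for \emph{almost all} $\m$ if it holds for all $\m$ in a non-empty open subset of $\operatorname{Spec}R$.

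\begin{definition}
The field $X$ is \emph{integrable} if $X(F)=0$ for some non-constant $F\in\Frac\C[[x,y]]$. It is \emph{arithmetically integrable} if, for almost all $\m$, the field $X_\m$ is \emph{$p$-closed}, that is, $X_\m\wedge X_\m^p=0$.
\end{definition}

In characteristic $p$, being $p$-closed is equivalent to having a first integral with non-zero differential (see~\cite[\S8]{LL}). Arithmetic integrability survives when $R$ is enlarged, and we shall enlarge it freely. The \emph{local $p$-curvature problem} is the following.

\medskip
\centerline{\emph{Is every arithmetically integrable field integrable?}}
\medskip

The answer is yes when the linear part of $X$ is not nilpotent. This goes back to McQuillan~\cite{McQ}, and was proved in the present setting by Leshchiner and Lunts~\cite{LL}. For degenerate singularities one uses Seidenberg's resolution $\pi\colon M\to(\C^2,0)$ by point blow-ups~\cite{Se}. We always blow up at least once, and we write $\D=\pi^{-1}(0)$. The field is \emph{non-dicritical} if all components of $\D$ are invariant. Liu conjectured a positive answer for non-dicritical algebraic germs~\cite[Conjecture~1.4]{Li1}. He proved it, also on klt surfaces, when $\D$ is irreducible and when each component of $\D$ carries at most two singular points~\cite[Corollary~1.6]{Li1}. To our knowledge no counterexample to the local problem was known.

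Our answer is expressed through a function attached to $X$.

\begin{definition}
Let $f\in\C[[x,y]]$ vanish at the origin and not be a proper power. The field $X$ is \emph{of type $f$} if there is an embedded resolution $\pi$ of $f$ such that, at each point of $\D$, the transformed foliation has a formal first integral equal to $\pi^*f$ times a unit.
\end{definition}

A field of type $f$ is non-dicritical, and its separatrices are the branches of $f$. By the \emph{monodromy} of $f$ we mean its monodromy on the first homology group of the Milnor fibre. For a formal $f$, the branches are first replaced by truncations of high order.

\begin{thmA}
Every non-dicritical, arithmetically integrable field $X$ is of type $f$ for some $f$. If the monodromy of $f$ has finite order, then $X$ has a non-constant first integral in $\C[[x,y]]$. If in addition $X$ converges, it has a holomorphic one.
\end{thmA}

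\begin{thmB}
Let $f\in\C[x,y]$ vanish at the origin and not be a proper power in $\C[[x,y]]$. If the monodromy of $f$ has infinite order, then there is an arithmetically integrable field of type $f$ which is not integrable.
\end{thmB}

The monodromy has finite order when $f$ is quasi-homogeneous, and also in the two cases treated by Liu. By a theorem of L\^e~\cite{Le} it has finite order for every irreducible $f$, whatever the number of Puiseux pairs. This gives:

\begin{cor}
A non-dicritical, arithmetically integrable field with only one separatrix is integrable.
\end{cor}

On the other hand, A'Campo~\cite{AC} showed that the monodromy of $(x^2+y^3)(x^3+y^2)$ has infinite order. The fields produced by Theorem~B are formal, but convergence does not restore a positive answer. Let $\sigma(n)$ be the sum of the divisors of $n$, and put
\begin{align*}
s_j&=\sum_{n\ge1}n^j\sigma(n)\,x^n\qquad(j=0,1,2),\\
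\Delta&=4y^3+(1-24s_0)xy^2-24s_1x^2y-4s_2x^3,\\
\omega_0&=y\,(x\,dy-y\,dx)-(6s_1xy+2s_2x^2)\,dx,\\
\omega_1&=d(x\Delta)+\Delta\,\omega_0 .
\end{align*}
These series have integer coefficients and converge for $|x|<1$. We identify the field~\eqref{field} with the form $P\,dy-Q\,dx$.

\begin{thmC}
The fields $\omega_0$ and $\omega_1$ are $p$-closed modulo every prime $p$, and neither is integrable. The first is dicritical and the second is not.
\end{thmC}

Leshchiner and Lunts asked whether, in the non-nilpotent case, some first integral can be reduced modulo almost all $\m$ \cite[Question~7.4]{LL}. Example~3 below shows that this too can fail.

\begin{remark}
Germs whose local first integrals on the resolution do not glue are classical; see Suzuki~\cite{Su} and Klughertz~\cite{Kl}. Changing the gluing along $\D$ is also the basis of Mattei's equisingular unfoldings~\cite{Ma}. What is new in Theorems~B and~C is that this obstruction is invisible modulo primes. We do not decide the conjectures of~\cite{ESBT} and~\cite{Li1}, which concern algebraic foliations; see Section~\ref{sec:open}.
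\end{remark}

Section~\ref{sec:var} constructs a first integral along each invariant component of $\D$. Section~\ref{sec:A} introduces a combinatorial hypothesis (H) under which these glue, and proves Theorem~A. Section~\ref{sec:B} proves Theorem~B, and Section~\ref{sec:ex} contains the examples. The equivalence of (H) with finite monodromy is checked in the Appendix.

\section{Variational equations along the exceptional divisor}\label{sec:var}

We use two known results. The first concerns singular points.

\begin{theorem}[{\cite[Proposition~II.1.3]{McQ}, \cite[Theorems~1.3 and~7.1]{LL}}]\label{thm:mcq}
If $X$ is arithmetically integrable and its linear part is not nilpotent, then in suitable formal coordinates $X$ is a unit times a diagonal linear field with integer eigenvalues.
\end{theorem}

The second consists of two solvable cases of the Grothendieck--Katz conjecture. In it, all data are defined over a finitely generated subring of $\C$.

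\begin{theorem}[{\cite{CC}, \cite[Corollaries~4.3.4 and~7.1.3]{An}; see also~\cite{Bo}}]\label{thm:gk}
\leavevmode
\begin{itemize}
\item[(a)] Let $\beta\in\C(s)$. If $d/ds+\beta$ has zero $p$-curvature for almost all $\m$, then $\rho'+\beta\rho=0$ has a solution $\rho\ne0$ with $\rho^N\in\C(s)$ for some $N\ge1$.
\item[(b)] A rational differential on a complex algebraic curve which is exact modulo almost all $\m$ is exact.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:p}
We shall test $p$-closedness after a substitution which embeds $k[[x,y]]$ in $k[[z_1,z_2]]$ or in $k(s)((z))$, where $k$ has characteristic $p$ and $dx\wedge dy\neq0$. The extension of $X^p$ is the $p$-th power of the extension of $X$. Moreover $(gX)^p-g^pX^p$ is a multiple of $X$, by Hochschild's formula. So $p$-closedness is unaffected by the substitution and by multiplication by a non-zero function. If $X(H)=0$ and $dH\ne0$ for some $H$ in the larger ring, then $X$ and $X^p$ both lie in the kernel of $dH$, and $X$ is $p$-closed.
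\end{remark}

Let $D$ be an invariant component of $\D$. Take a chart $(s,z)$ of the blow-up which creates $D$, with $D=\{z=0\}$. Then $x,y\in zR[s,z]$, and the completed local ring at the generic point of $D$ is $\C(s)[[z]]$. The foliation is generated there by
\begin{equation}\label{Y}
Y=\frac{\partial}{\partial s}+\sum_{k\ge1}\beta_k(s)z^k\frac{\partial}{\partial z},\qquad \beta_k\in R[s,1/g],
\end{equation}
for one non-zero polynomial $g\in R[s]$. The variational equation of order $k$ along $D$ is determined by $\beta_1,\dots,\beta_k$.

The next proposition is the formal counterpart of the finite holonomy theorem of Liu~\cite{Li1}, and we follow his argument, which goes back to~\cite{ESBT}. We write the successive obstructions as Risch equations, as in~\cite[\S4]{ALMP}.

\begin{proposition}\label{prop:D}
If $X$ is arithmetically integrable, then it has a non-zero first integral $h_D\in z\,\C(s)[[z]]$.
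\end{proposition}

\begin{proof}
For almost all $\m$ the field $Y$ is $p$-closed. Since $Y^p(s)=0$, this means $Y^p=0$. Now $Y(cz)=(c'+\beta_1c)z+O(z^2)$ for every function $c(s)$, so $d/ds+\beta_1$ has zero $p$-curvature. Let $\rho$ and $N$ be given by Theorem~\ref{thm:gk}(a), and put $L=\C(s,\rho)$.

We construct polynomials $t_k\in z+z^2\C(s)[z]$, starting from $t_1=z$, such that
\[
Y(t_k)=\beta_1t_k+r_k\,t_k^{k+1}+O(z^{k+2}),\qquad r_k\in\C(s).
\]
Given $t_k$, put $\tau=\rho t_k$ and $\gamma=r_k\rho^{-k}$, so that $Y(\tau)=\gamma\tau^{k+1}+O(z^{k+2})$. Only finitely many new coefficients are involved. Hence we may reduce modulo almost all $\m$, with $p\nmid N$. The derivation $Y^p$ still vanishes after $\rho$ is adjoined, and therefore
\[
0=Y^p(\tau)=\gamma^{(p-1)}\tau^{k+1}+O(z^{k+2}).
\]
In a function field of characteristic $p$ with separating variable $s$, the kernel of $(d/ds)^{p-1}$ is the image of $d/ds$. So $\gamma\,ds$ is exact modulo almost all $\m$. By Theorem~\ref{thm:gk}(b), $\gamma=c'$ for some $c\in L$. Then $\rho^kc$ solves the Risch equation
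\begin{equation}\label{risch}
b'+k\beta_1b=r_k .
\end{equation}
The average of its conjugates over $\C(s)$ is a rational solution $b$. Put $t_{k+1}=t_k-b\,t_k^{k+1}$. Equation~\eqref{risch} gives $Y(t_{k+1})=\beta_1t_{k+1}+O(z^{k+2})$, as required.

The $t_k$ converge to a series $t$ with $Y(t)=\beta_1t$, and we take $h_D=\rho^Nt^N$.
\end{proof}

The coefficients of $h_D$ are rational functions and may have poles. The following lemma will show that $h_D$ is nevertheless regular at every point of $D$.

\begin{lemma}\label{lem:loc}
Let $u=z_1^az_2^b$, where $a\ge1$ and $b\geq0$ are coprime. The functions $F\in\C((z_2))((z_1))$ with $dF\wedge du=0$ are exactly the elements of $\C((u))$. Those which lie in $\C((z_2))[[z_1]]$ are exactly the elements of $\C[[u]]$.
\end{lemma}

\begin{proof}
For $F=\sum c_i(z_2)z_1^i$ the condition reads $a\,z_2c_i'=b\,i\,c_i$. So $c_i=0$ unless $a$ divides $i$, and in that case $c_i$ is a constant times $z_2^{bi/a}$.
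\end{proof}

If $z_1,z_2$ are formal coordinates at a point of $D=\{z_1=0\}$, then the field $\C((z_2))((z_1))$ contains both $\Frac\C[[z_1,z_2]]$ and the completed local ring at the generic point of $D$. All comparisons between these two rings are made there.

\section{Proof of Theorem A}\label{sec:A}

Let $\pi$ be an embedded resolution of a series $f$ which is not a proper power, and write
\[
\dv(\pi^*f)=\sum_Cm_C\,C .
\]
The sum runs over the exceptional curves and the strict transforms of the branches. The $m_C$ have no common factor, and the dual graph is a tree. A \emph{corner} is a point $e$ where two exceptional curves meet. Let $\delta_e$ be the greatest common divisor of their multiplicities. Removing the edge $e$ splits the tree into two parts, the \emph{sides} of $e$. Consider the hypothesis

\medskip
\begin{itemize}
\item[(H)] Every corner $e$ has a side on which all multiplicities are divisible by $\delta_e$.
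\end{itemize}
\medskip

\noindent By the Appendix, (H) holds if and only if the monodromy of $f$ has finite order.

\begin{lemma}\label{lem:root}
Under (H) there is an exceptional curve $D_0$ such that, for every corner $e$, all multiplicities on the side not containing $D_0$ are divisible by $\delta_e$.
\end{lemma}

\begin{proof}
Only corners with $\delta_e>1$ matter. For such a corner exactly one side is divisible by $\delta_e$; call the other one its rear side. Suppose that the rear sides of $e$ and $e'$ are disjoint. Then the divisible side of each corner contains both curves through the other, so $\delta_e=\delta_{e'}$. The two divisible sides also cover the tree, so $\delta_e$ divides every $m_C$. This is impossible.

Thus the rear sides define pairwise intersecting subtrees of the dual graph of $\D$. Such subtrees have a common vertex $D_0$.
\end{proof}

Now let $X$ be non-dicritical and arithmetically integrable, and let $\pi$ be its resolution.

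\medskip
\noindent\textbf{Step 1: local first integrals.}
At a singular point of the transformed foliation, the linear part is not nilpotent and the quotient of the eigenvalues is not a positive rational number. By Remark~\ref{rem:p}, Theorem~\ref{thm:mcq} applies at this point. Since the singularity is isolated, both eigenvalues are non-zero. So in suitable formal coordinates there is a first integral $u=z_1^az_2^b$ with $a,b\ge1$ coprime. The only invariant formal curves through the point are the two axes. At a regular point of $D$ there is a first integral $u=z_1$ which is an equation of $D$.

We write $u_q$ for this first integral at $q\in\D$. By Lemma~\ref{lem:loc}, $h_D\in\C[[u_q]]$ for every $q\in D$.

\medskip
\noindent\textbf{Step 2: the function $f$.}
Consider the components of $\D$, together with the axes at the singular points which are not contained in $\D$. They form a tree. Hence there are unique positive integers $m_C$ without common factor, one for each of these curves, whose ratio at each singular point is $a:b$.

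Let $N_D$ be the order of $h_D$ along $D$. The leading term of $h_D$ is a section of $\OO(-N_DD)|_D$. By Step~1 it vanishes only at the points $C\cap D$, with order $N_Dm_C/m_D$. Taking degrees, we get
\begin{equation}\label{cs}
m_D\,D^2+\sum_{C\ne D}m_C\,(C\cdot D)=0 .
\end{equation}
The non-exceptional curves $C$ are the strict transforms of formal branches $f_C=0$. Put $f=\prod f_C^{m_C}$. The multiplicities of $\pi^*f$ also satisfy~\eqref{cs}, and the intersection matrix of $\D$ is invertible. So $\dv(\pi^*f)=\sum m_CC$. At each point $q\in\D$ the function $\pi^*f$ is therefore a unit times a power of $u_q$, and $X$ is of type $f$.

Let $\delta_D$ be the greatest common divisor of the multiplicities of $D$ and of the curves meeting it. The numbers $N_D$ and $N_Dm_C/m_D$ are integers, so $N_D=k\,m_D/\delta_D$ for an integer $k$ which divides all of them. Since $D\simeq\PP^1$, the leading term of $h_D$ is a $k$-th power, and then so is $h_D$ in $\C(s)[[z]]$. Replacing $h_D$ by a $k$-th root, we may assume that
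\begin{equation}\label{order}
N_D=m_D/\delta_D .
\end{equation}

\medskip
\noindent\textbf{Step 3: gluing.}
Assume (H), and take $D_0$ as in Lemma~\ref{lem:root}. We define first integrals $F_D\in\C[[h_D]]$ by moving away from $D_0$, starting with $F_{D_0}=h_{D_0}$.

Suppose that $F_D$ is defined, and let $D'$ be a next exceptional curve, meeting $D$ at the corner $e$. By the choice of $D_0$ we have $\delta_{D'}=\delta_e$. By~\eqref{order}, $h_{D'}$ and $u_e$ have the same order along $D'$. Hence $\C[[u_e]]=\C[[h_{D'}]]$. Since $F_D\in\C[[u_e]]$, there is a series $G$ with $F_D=G(h_{D'})$ at $e$. We put $F_{D'}=G(h_{D'})$.

For every $n$, the $F_D$ define a rational function on the thickened curve $n\D$. It lies in the completed local ring of each closed point, so it is regular. By the theorem on formal functions,
\[
\varprojlim H^0(n\D,\OO_{n\D})=\C[[x,y]].
\]
Thus the $F_D$ come from a single series $F\in\C[[x,y]]$, which is a non-constant first integral of $X$. If $X$ converges, the theorem of Mattei and Moussu~\cite{MM} turns a first integral in $\C[[x,y]]$ into a holomorphic one. \qed

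\section{A Risch equation across a corner. Proof of Theorem B}\label{sec:B}

We shall construct a form $\eta$ for which the Risch equation
\[
\delta\,d\alpha-n\,\alpha\,\frac{df}{f}=\eta
\]
has a solution with coefficients in $R$ on each side of a corner, the two solutions being different. The required field is then $n\,df/f-\eta$.

\medskip
\noindent\textbf{Step 1: construction.}
Take an embedded resolution of $f$ and a corner $e=D_1\cap D_2$ at which (H) fails. Put $\delta=\delta_e$. Let $\delta_i$ be the greatest common divisor of $\delta$ and the multiplicities on the side of $D_i$. Then
\[
k_i=\delta/\delta_i>1\qquad(i=1,2).
\]
Choose $R$ containing $1/\delta$ such that $f$, its square-free part $f_{\rm red}$ and all the centres of blow-up are defined over $R$. After scaling $f$, in coordinates at $e$ we have $\pi^*f=z_1^{m_1}z_2^{m_2}w$ with $w\in R[[z_1,z_2]]$ and $w(0)=1$. Hence
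\[
\pi^*f=u^\delta,\qquad u=z_1^{m_1/\delta}z_2^{m_2/\delta}w^{1/\delta}\in R[[z_1,z_2]].
\]

Blow up $e$ once more, and keep the notation $\pi\colon M\to\mathbb A^2_R$ and $\D$ for the result. Then $\D=\D_1\cup E\cup\D_2$, where $E$ is the new curve and $\D_i$ is the exceptional part of the side of $D_i$. Let $\widehat M$ be the formal completion of $M$ along $\D$. It is covered by the open sets
\[
U_1=\D\setminus\D_2,\qquad U_2=\D\setminus\D_1 .
\]
The ring of functions on $U_1\cap U_2$ is $R[s,s^{-1}][[z]]$, where $z_1=z$ and $z_2=sz$. It contains $u$, which is divisible by $z$.

Let $W$ be an effective divisor with support $\D$ such that $I=\OO(-W)$ is relatively ample. By Serre's vanishing theorem and the comparison theorem~\cite[4.1.5]{EGA},
\[
H^0(\widehat M,\OO)=R[[x,y]],\qquad H^1(\widehat M,I^k)=0\quad\text{for }k\gg0 .
\]
The fields $\partial/\partial x$ and $\partial/\partial y$ have poles only along $\D$. Fix $k\geq1$ so large that the vanishing holds and both fields map $I^k$ into $\OO$. Then fix $n\equiv1\pmod\delta$ so large that $u^n$ is a section of $I^k$ on $U_1\cap U_2$. The Mayer--Vietoris sequence gives
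\begin{equation}\label{split}
u^n=\alpha_2-\alpha_1,\qquad \alpha_i\in H^0(U_i,I^k).
\end{equation}
On $U_i$ define
\begin{equation}\label{omega}
\omega=n\,(1+\alpha_i)\,\frac{df}{f}-\delta\,d\alpha_i .
\end{equation}
The two definitions agree on $U_1\cap U_2$, because $\delta\,d(u^n)=n\,u^n\,df/f$. The coefficients of $dx$ and $dy$ in $f_{\rm red}\,\omega$ are regular on both open sets, so they belong to $R[[x,y]]$. Let $X$ be the field $f_{\rm red}\,\omega$.

Over $\C$ we can write, on $U_i$,
\[
\omega=n\,(1+\alpha_i)\,\frac{df_i}{f_i},\qquad f_i=f\,(1+\alpha_i)^{-\delta/n}.
\]
So $f_i$ is a first integral on $U_i$, and $X$ is of type $f$. The same formula shows that $f_{\rm red}\,\omega$ vanishes on no curve outside $\D$. Hence its coefficients are coprime. They vanish at the origin, because the invariant curve $f_{\rm red}=0$ is singular there.

\medskip
\noindent\textbf{Step 2: $X$ is arithmetically integrable.}
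Put
\[
H_i=(1+\alpha_i)\,u^{-n}\in R[s,s^{-1}]((z)).
\]
By~\eqref{split} and~\eqref{omega},
\begin{equation}\label{shift}
H_2=H_1+1,\qquad \omega=-\delta\,u^n\,dH_1 .
\end{equation}
Thus $X(H_1)=0$. The order of $H_1$ in $z$ is a fixed non-zero integer and its leading coefficient is a unit. So $dH_1\ne0$ modulo almost all $\m$, and Remark~\ref{rem:p} applies.

\medskip
\noindent\textbf{Step 3: $X$ is not integrable.}
We now work over $\C$. By Lemma~\ref{lem:loc}, near each point of $\D$ the divisor of a non-zero first integral is a rational multiple of $\dv(\pi^*f)$. The factor is constant on connected open subsets of $\D$.

Suppose that $F\in\Frac\C[[x,y]]$ is a non-constant first integral. Replacing $F$ by $1/F$ if necessary, we may assume that its factor is non-negative. Then $F\in\C[[x,y]]$.

Put $v_i=u\,(1+\alpha_i)^{-1/n}$, so that $v_i^\delta=f_i$ and $v_i^{-n}=H_i$. At the corner $E\cap D_i$ the first integral $v_i$ is, in suitable coordinates, a monomial with coprime exponents. By Lemma~\ref{lem:loc}, the field of first integrals in $\C(s)((z))$ is
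\[
K=\C((v_1))=\C((v_2)).
\]
Let $K_i\subset K$ be the subfield generated by the first integrals which are regular on $U_i$. It contains $F$ and $\C((v_i^\delta))$, so $K_i=\C((v_i^j))$ for some divisor $j$ of $\delta$.

A non-zero first integral regular on $U_i$ has divisor $c\cdot\dv(\pi^*f)$ there. Its multiplicities are integers, so $c\,\delta_i\in\Z$. Its order in $v_i$ is $c\,\delta$, which is therefore a multiple of $k_i$. It follows that $k_i$ divides $j$. Hence $F$ is fixed by the automorphism
\[
\sigma_i\colon v_i\longmapsto\varepsilon_iv_i
\]
of $K$, where $\varepsilon_i$ is a primitive $k_i$-th root of unity.

Since $n\equiv1\pmod\delta$, we have $\sigma_i(H_i)=\varepsilon_i^{-1}H_i$. By~\eqref{shift}, $\sigma_1$ and $\sigma_2$ act on $H_1$ as non-trivial rotations with the distinct centres $0$ and $-1$. Their commutator is a non-zero translation, so they generate an infinite group. But this group fixes $\C((F-F(0)))$, over which $K$ is finite. This contradiction proves Theorem~B. \qed

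\section{Examples}\label{sec:ex}

Examples 1 and 2 prove Theorem~C. They come from the Tate curve (see~\cite[Chapter~V]{Si}). The reduction modulo $p$ of the function $\zeta$ below is closely related to Voloch's zeta function in characteristic $p$~\cite{Vo}.

Let $w$ and $q$ be variables, and put $\tilde w=q/w$, $\partial=w\,\partial/\partial w$ and $\vartheta=q\,\partial/\partial q$. Define
\begin{align*}
\zeta&=-\frac12-\sum_{n\ge0}\Big(\frac{q^nw}{1-q^nw}-\frac{q^n\tilde w}{1-q^n\tilde w}\Big),\\
\Phi&=-\partial\zeta=\sum_{n\in\Z}\frac{q^nw}{(1-q^nw)^2},\qquad \Psi=\partial\Phi .
\end{align*}
The series $\zeta+\frac12$, $\Phi$ and $\Psi$ belong to each of the rings
\[
\Lambda=\Z\Big[w,\frac1{w(1-w^2)}\Big]((q))\qquad\text{and}\qquad \Z[[w,\tilde w]],
\]
and both rings embed in $\C((w))((q))$. The constant term of $\Psi$ in $q$ is $\Psi_0=w(1+w)/(1-w)^3$, so $\Psi$ is a unit of $\Lambda$. The field $\C(w)((q))$ has the involution $\iota_1\colon w\mapsto1/w$, and the ring $\C[[w,\tilde w]]$ has the involution $\iota_2\colon w\leftrightarrow\tilde w$. Both fix $q$ and $\Phi$ and change the sign of $\Psi$, while
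\begin{equation}\label{inv}
\iota_1(\zeta)=-\zeta,\qquad \iota_2(\zeta)=-1-\zeta .
\end{equation}

We substitute
\[
x=q,\qquad y=q\,\Phi .
\]
This embeds $\Z[[x,y]]$ in $\Lambda$. Modulo each prime the substitution is still injective, and $dx\wedge dy\ne0$.

\begin{lemma}\label{lem:tate}
We have $\Delta=q^3\Psi^2$ and $\omega_0=-q^3\Psi\,d\zeta$.
\end{lemma}

\begin{proof}
Let $E_2=1-24s_0$, $E_4$ and $E_6$ be the Eisenstein series. The normalised Weierstrass function $\wp=\Phi+E_2/12$ satisfies
\[
(\partial\wp)^2=4\wp^3-\frac{E_4}{12}\wp+\frac{E_6}{216}.
\]
Ramanujan's equations give
\[
\vartheta E_2=\frac{E_2^2-E_4}{12},\qquad \vartheta^2E_2=\frac{E_2^3-3E_2E_4+2E_6}{72}.
\]
Expanding in $\Phi$, we obtain
\begin{equation}\label{cubic}
\Psi^2=4\Phi^3+E_2\Phi^2-24s_1\Phi-4s_2 ,
\end{equation}
which is the first identity. It also gives $\partial\Psi=6\Phi^2+E_2\Phi-12s_1$.

By Jacobi's triple product, $\zeta=\partial\log\theta$, where
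\[
\theta=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}w^{n+1/2}.
\]
The heat equation $2\vartheta\theta=\partial^2\theta$ yields
\[
\vartheta\zeta=-\tfrac12\Psi-\zeta\Phi,\qquad \vartheta\Phi=\tfrac12\partial\Psi-\Phi^2+\zeta\Psi .
\]
In $\Psi\,d\zeta+\Phi\,d\Phi$ the terms in $dw$ cancel, and by~\eqref{cubic}
\[
\Psi\,d\zeta+\Phi\,d\Phi=\Big(\tfrac12\Phi\,\partial\Psi-\tfrac12\Psi^2-\Phi^3\Big)\frac{dq}{q}=(6s_1\Phi+2s_2)\frac{dq}{q}.
\]
Since $q^3\Phi\,d\Phi=y(x\,dy-y\,dx)$, this is the second identity.
\end{proof}

\noindent\textbf{Example 1 (dicritical).}
The form $\omega_0$ corresponds to the field
\[
xy\frac{\partial}{\partial x}+\big(y^2+6s_1xy+2s_2x^2\big)\frac{\partial}{\partial y}.
\]
Its singularity is isolated. It is dicritical, because the quadratic part is $y$ times the radial field. By Lemma~\ref{lem:tate}, $\zeta+\frac12\in\Lambda$ is a first integral whose differential is non-zero modulo every prime. By Remark~\ref{rem:p}, all the reductions are $p$-closed.

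Let $F\in\Frac\C[[x,y]]$ be a first integral. The constant term of $\zeta$ in $q$ is a M\"obius function of $w$, so $\C(w)((q))=\C(\zeta)((q))$. Hence $F=G(\zeta)$ for a rational function $G$. This identity holds in $\C((w))((q))$, and therefore also in $\Frac\C[[w,\tilde w]]$. Both involutions fix $F$, so~\eqref{inv} gives
\[
G(t)=G(-t)=G(-1-t).
\]
Thus $G$ is periodic, and $F$ is constant.

\medskip
\noindent\textbf{Example 2 (non-dicritical).}
Put $f=x\Delta=(q^2\Psi)^2$. Then
\[
\frac{\omega_1}{f}=\frac{df}{f}+\Big(y\,dy-y^2\,\frac{dx}{x}-(6s_1y+2s_2x)\,dx\Big).
\]
On an embedded resolution of $f$, the term in brackets becomes a logarithmic form whose coefficients vanish on $\D$. So $\omega_1/f$ has the same residues as $df/f$ at each point of $\D$. It follows that $\omega_1$ has an isolated, non-dicritical singularity.

The curve $f=0$ consists of two transverse smooth branches and a cusp with a third tangent. The exceptional curves have multiplicities $4$, $5$ and $10$. Hypothesis (H) fails at the corner between the first and the last, where $\delta_e=2$.

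Put $H=\zeta+2/(q^2\Psi)$. By Lemma~\ref{lem:tate},
\[
\omega_1=-q^6\Psi^3\,dH .
\]
Since $H+\frac12\in\Lambda$ and $q^6\Psi^3$ is a unit of $\Lambda$, Remark~\ref{rem:p} shows that all the reductions are $p$-closed.

The function $v=1/H$ has leading term $\Psi_0q^2/2$. If a first integral in $\C(w)((q))$ has leading term $c(w)q^k$, then $2c'/c=k\,\Psi_0'/\Psi_0$. As $\Psi_0$ is not a square, $k$ is even and $c$ is a constant times $\Psi_0^{k/2}$. Subtracting multiples of powers of $v$ repeatedly, we see that the first integrals in $\C(w)((q))$ form the field $\C((v))$.

Let $F=G(v)$ be a first integral in $\Frac\C[[x,y]]$, with $G\in\C((t))$. We have $v=q^2\Psi/(2+q^2\Psi\zeta)\in q\,\C[[w,\tilde w]]$, so the identity $F=G(v)$ holds in $\Frac\C[[w,\tilde w]]$ too. By~\eqref{inv}, $\iota_1(v)=-v$ and $\iota_2(v)=-v/(1+v)$. Hence $G$ is invariant under $t\mapsto t/(1+t)$, which has infinite order. So $F$ is constant. This completes the proof of Theorem~C.

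\medskip
\noindent\textbf{Example 3 (denominators).}
Let $\ell$ run over the primes, and consider the saddle
\[
X=x\frac{\partial}{\partial x}-\Big(1-\sum_\ell\frac{\ell\,x^{\ell^2}}{1-x^{\ell^2}}\Big)\,y\frac{\partial}{\partial y}.
\]
It has integer coefficients and converges for $|x|<1$. It has the first integral
\[
H=xy\prod_\ell\big(1-x^{\ell^2}\big)^{1/\ell}.
\]
Fix a prime $p$ and omit the factor $\ell=p$. The resulting series has $p$-integral coefficients. Its reduction is a first integral of $X$ modulo $p$, with non-zero differential, because the term $\ell=p$ of the sum vanishes modulo $p$. So $X$ satisfies the hypotheses of~\cite[Theorem~7.1]{LL}.

Nevertheless, \emph{no non-constant first integral $F$ is a quotient $A/B$ of series in $\Q[[x,y]]$ whose coefficients are $p$-integral for infinitely many $p$.} Suppose otherwise. For all but finitely many of these $p$ the series $B$ is a unit of $\Z_{(p)}((x))((y))$, so the expansion of $F$ is $p$-integral. By Lemma~\ref{lem:loc}, $F=\sum c_kH^k$, and $c_k\ne0$ for some $k\ne0$. The coefficient of $y^k$ in $F$ is
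\[
c_k\,x^k\prod_\ell\big(1-x^{\ell^2}\big)^{k/\ell}.
\]
If $c_k$ and $k$ are $p$-adic units, it follows that $(1-x^{p^2})^{k/p}$ is $p$-integral. But its coefficient of $x^{p^2}$ is $-k/p$. This answers~\cite[Question~7.4]{LL} in the negative.

\section{Open problem: algebraic germs}\label{sec:open}

The Taylor coefficients of an algebraic vector field at a smooth point lie in a finitely generated ring. So Theorem~A proves Liu's conjecture for every non-dicritical germ on a smooth surface whose function $f$ has monodromy of finite order. For algebraic germs whose monodromy has infinite order, the conjecture remains open. Theorem~B shows that it cannot be deduced, for any such type, from integrality and $p$-closedness alone. Example~2 shows that adding convergence is not enough in general. A proof has to use the algebraicity of the coefficients.

\section*{Appendix: Hypothesis (H) and the monodromy}

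The following lemma is a standard consequence of the description of the Milnor fibration through a resolution; see~\cite{AC} and~\cite[\S\S13--14]{EN}.

\begin{lemA}
Let $f$ be a germ which is not a proper power, and fix any embedded resolution. The monodromy of $f$ has finite order if and only if {\rm (H)} holds.
\end{lemA}

\begin{proof}
The Milnor fibre is connected. Over a corner $e$ it consists of $\delta_e$ annuli. Some power $T$ of the geometric monodromy is, up to twists parallel to the boundary, a product of Dehn twists along the cores $c$ of all these annuli, with non-zero exponents $k_c$ of the same sign. For a cycle $\gamma$,
\[
\langle T^j\gamma-\gamma,\gamma\rangle=\pm j\sum_ck_c\langle\gamma,c\rangle^2 .
\]
So the monodromy has finite order if and only if every core has zero intersection with every cycle. This means that every core separates the fibre.

Fix $e$, and let $\delta_i$ be the greatest common divisor of $\delta_e$ and the multiplicities on its $i$-th side. Since $\D$ is a tree of rational curves, the part of the fibre over this side has $\delta_i$ components. They are permuted transitively, so each is attached to $\delta_e/\delta_i$ of the annuli over $e$. If $\delta_i=\delta_e$ for some $i$, each of these annuli separates. Otherwise every component on either side is attached to at least two of them. The graph of components and annuli then contains a cycle, and some core does not separate.
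\end{proof}

\end{document}
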